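\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmM}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\card}{card}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}

\title{Multiple phase transitions by counting runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko, Quas and Wolf proved that on a two-sided full shift the first-order
phase transitions of a continuous potential in an interval $[\alpha,\infty)$,
$\alpha>0$, can be placed along any increasing sequence. We give a short and
elementary proof of their theorem. Our potential is read off from the lengths
of the runs of equal symbols. Its partition function is controlled by a single
geometric series, and this yields the pressure in closed form.
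\end{abstract}

\maketitle

\section{Introduction}

In thermodynamic formalism, an abrupt change in the state of a system shows up
as a singularity of the pressure. We consider a continuous potential $\phi$ on
a full shift and the function $\beta\mapsto P_{\rm top}(\beta\phi)$ of the
inverse temperature $\beta$. A point at which this function fails to be
differentiable will be called a \emph{phase transition} of $\phi$.

H\"older potentials have analytic pressure \cite{Ru}, so examples must be less
regular. The classical mechanism comes from the cluster models of Fisher and
Felderhof \cite{FF}, and was brought to the full shift by Hofbauer \cite{Ho}.
A configuration is divided into clusters, each of which pays an energy that is
sublinear in its length. If the payment is large enough, the system does best
to form one infinite cluster.

Kucherenko, Quas and Wolf \cite{KQW} showed that there can be infinitely many
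phase transitions, at locations chosen in advance. Their potential is a
supremum of functions of the distances to a sequence of subshifts. To compute
its pressure they lift an ergodic measure to a space of pin sequences (cf.\
\cite{An}), induce on the pins, and estimate the entropy and the integral of
the potential by means of the formulas of Abramov and Kac.

More general realization theorems are now known. Kucherenko and Quas \cite{KQ}
obtain every admissible convex function as a pressure function on
$(\alpha,\infty)$, by combining pin sequences with beta-shifts and Sturmian
shifts. Hou, Lin and Tian \cite{HLT} prescribe the pressure on the whole line.
Their proof passes through Lazar's selection theorem on the Choquet simplex of
invariant measures. Arbieto, Britto and Rego \cite{ABR} place finitely many
transitions at will in a large class of entropy-expansive systems.

The purpose of this note is to prove the main result of \cite{KQW} by a direct
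count of words.

\begin{thmM}
Let $T:X\to X$ be the two-sided full shift on $d\ge2$ symbols. Given
$\alpha>0$ and a strictly increasing sequence $(\beta_n)$ in $[\alpha,\infty)$,
finite or infinite, one can find a continuous $\phi:X\to\bR$ with the following
properties.
\begin{itemize}
\item[(i)] The phase transitions of $\phi$ in $[\alpha,\infty)$ are exactly the
points $\beta_n$.
\item[(ii)] If the sequence is infinite and has a finite limit $\beta_\infty$,
then all the potentials $\beta\phi$ with $\beta\ge\beta_\infty$ have the same
set of equilibrium states.
\end{itemize}
\end{thmM}

From \cite{KQW} we keep the plan of making $\phi$ constant on each of a
sequence of disjoint subshifts with decreasing entropies, the recursion for
these constants, and a penalty of order $(\log j)/j$. Summing over
decompositions into clusters is the method of \cite{FF,Ho}. Our subshifts are
of the familiar run-length limited kind \cite{LM}, and related gap shifts occur
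among the examples in \cite{ABR}.

The simplification comes from letting the length of a single run decide which
subshift that run belongs to. Every point of $X$ then splits canonically into
clusters, and we define $\phi$ from this splitting instead of from distances.
The Birkhoff sum over a cluster is known exactly, so no auxiliary system and
no estimate of measure-theoretic entropy is needed. The proof of the Main
Theorem relies only on the standard formulas \eqref{eq:pressure} and
\eqref{eq:vp} below, and invariant measures enter only in part (ii). We make
no claim about the more general results of \cite{KQ,HLT,ABR}, nor about
$\beta$ close to $0$.

The potential also has the freezing properties found in \cite{KQW}, for finite
as well as for bounded infinite sequences. They are recorded in
Corollary~\ref{cor:freeze}.

\section{Preliminaries}

\subsection{Thermodynamic Formalism.}
Let $\cA$ be an alphabet with $d\ge2$ symbols, let $X=\cA^{\bZ}$, and let $T$
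be the left shift. Logarithms are natural; another base would only rescale the
potential. For a continuous $\psi:X\to\bR$ write
$S_m\psi=\sum_{i=0}^{m-1}\psi\circ T^i$. For each word $w\in\cA^m$ choose a
point $x^w\in X$ with $x^w_0\cdots x^w_{m-1}=w$. The topological pressure is
\begin{equation}\label{eq:pressure}
P_{\rm top}(\psi)=\lim_{m\to\infty}\frac1m\log\sum_{w\in\cA^m}e^{S_m\psi(x^w)}.
\end{equation}
The choice of the points $x^w$ does not matter, since by uniform continuity it
affects $S_m\psi(x^w)$ only by $o(m)$, uniformly in $w$. The Variational
Principle states that
\begin{equation}\label{eq:vp}
P_{\rm top}(\psi)=\sup_\mu\Big(h_\mu(T)+\int\psi\,d\mu\Big),
\end{equation}
where $\mu$ ranges over the invariant probability measures. The maximizers are
the \emph{equilibrium states} of $\psi$. For both formulas see
\cite[Chapter 9]{Wa}.

Given $\phi$, put $P(\beta)=P_{\rm top}(\beta\phi)$. By \eqref{eq:vp}, the line
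$s\mapsto h_\mu(T)+s\int\phi\,d\mu$ lies below the graph of $P$, and it touches
the graph at $\beta$ precisely when $\mu$ is an equilibrium state of
$\beta\phi$. Hence, if $P$ is differentiable at $\beta$, the equilibrium states
of $\beta\phi$ are the invariant measures with
\begin{equation}\label{eq:tangent}
\int\phi\,d\mu=P'(\beta)\qquad\text{and}\qquad
h_\mu(T)=P(\beta)-\beta P'(\beta).
\end{equation}

\subsection{Symbolic Spaces.}
A \emph{run} of a word, or of a point of $X$, is a maximal interval of
positions carrying the same symbol. A run has \emph{type} $n\in\bN=\{1,2,\dots\}$
if its length is $2n-1$ or $2n$, and type $\infty$ if it is infinite. Let
$W_{n,j}$ be the set of words of length $j\ge1$ all of whose runs have type $n$.

For $x\in X$ let $t_i(x)$ be the type of the run containing the position $i$.
A \emph{cluster} of $x$ is a maximal interval on which $i\mapsto t_i(x)$ is
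constant. Thus a cluster is a maximal string of consecutive runs of one type.
For instance, the runs and clusters of a point may look as follows:
\[
\cdots\,\big|\;0\;11\;0\;\big|\;111\;0000\;\big|\;1\;00\;\big|\,\cdots
\]
The three clusters shown have types $1,2,1$ and lengths $4,7,3$. We write
$\ell(x)\in\bN\cup\{\infty\}$ for the length of the cluster containing the
position $0$. Note that $\ell(x)\ge t_0(x)$.

\section{Proof of the Main Theorem}

For $n\in\bN$ let $h_n$ be the positive solution $h$ of
\begin{equation}\label{eq:hn}
(d-1)\big(e^{-(2n-1)h}+e^{-2nh}\big)=1.
\end{equation}
The left side exceeds $1$ at $h=0$. For $h>0$ it decreases strictly to $0$,
both as a function of $h$ and as a function of $n$. So $h_n$ is well defined
and decreases strictly to $0$. We will deduce the Main Theorem from the
following formula.

\begin{theorem}\label{thm:pressure}
For every $\alpha>0$ and every convergent real sequence $(c_n)_{n=1}^\infty$
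there is a continuous $\phi:X\to\bR$ such that
\[
P_{\rm top}(\beta\phi)=\sup_{n\in\bN}\,(h_n+\beta c_n)
\qquad\text{for all }\beta\ge\alpha/2.
\]
\end{theorem}

With $c_\infty=\lim c_n$ and $\delta_\infty=0$, the potential is
\begin{equation}\label{eq:phi}
\phi(x)=c_{t_0(x)}-\delta_{\ell(x)},
\qquad\text{where}\quad\delta_j=\frac{6\log(2j)}{\alpha j}.
\end{equation}
The sum of $\phi(T^ix)$ over the positions $i$ of a cluster of type $n$ and
finite length $j$ is therefore exactly $j(c_n-\delta_j)$.

\begin{lemma}\label{lem:cont}
The function $\phi$ is continuous.
\end{lemma}

\begin{proof}
Fix $k\in\bN$. The number $\min(t_i(x),k)$ is determined by
$x_{i-2k},\dots,x_{i+2k}$. In turn, these numbers for $|i|\le k$ determine
$\min(\ell(x),k)$. Indeed, if $t_0(x)\ge k$ then $\ell(x)\ge k$, and if
$t_0(x)<k$ they tell us which $i\in[-k,k]$ have $t_i(x)=t_0(x)$. Hence the
function $c_{\min(t_0,k)}-\delta_{\min(\ell,k)}$ depends on finitely many
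coordinates. As $k\to\infty$ it converges uniformly to $\phi$, because
$c_n\to c_\infty$ and $\delta_j\to0$.
\end{proof}

\begin{lemma}\label{lem:count}
For each $n\in\bN$ we have $\card W_{n,j}\le 2e^{jh_n}$ for all $j$, and
$\frac1j\log\card W_{n,j}\to h_n$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Put $a_j=\card W_{n,j}$ for $j\ge1$, $a_0=d/(d-1)\le2$, and $a_j=0$ for $j<0$.
Deleting the last run of a word gives
\[
a_j=(d-1)(a_{j-2n+1}+a_{j-2n})\qquad\text{for }j\ge1,
\]
where the value of $a_0$ accounts for the $d$ possible symbols of the first
run. By \eqref{eq:hn}, each number $b_j=a_je^{-jh_n}$ with $j\ge1$ is a convex
combination of $b_{j-2n+1}$ and $b_{j-2n}$. So $b_j\le2$ for all $j$. Every
large $j$ is a sum of terms equal to $2n-1$ or $2n$, so there are $2n$
consecutive positive values of $b_j$. No later value is smaller than their
minimum, and the limit follows.
\end{proof}

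\begin{proof}[Proof of Theorem \ref{thm:pressure}]
Fix $\beta\ge\alpha/2$ and let $F=\sup_n(h_n+\beta c_n)$. We apply
\eqref{eq:pressure} with the following choice of $x^w$. Extend $w\in\cA^m$ to
the left by repeating forever a symbol different from its first symbol, and to
the right by repeating forever a symbol different from its last symbol. The two
added runs have type $\infty$, so $[0,m-1]$ is a union of clusters of $x^w$.
They cut $w$ into words $w^1,\dots,w^k$ with $w^i\in W_{n_i,j_i}$, and
\begin{equation}\label{eq:sum}
S_m\phi(x^w)=\sum_{i=1}^k j_i\,(c_{n_i}-\delta_{j_i}).
\end{equation}
Let $Z_m=\sum_{w\in\cA^m}e^{\beta S_m\phi(x^w)}$.

Each word in $W_{n,m}$ forms a single cluster, so
$Z_m\ge\card W_{n,m}\cdot e^{\beta m(c_n-\delta_m)}$. Lemma~\ref{lem:count}
gives $P_{\rm top}(\beta\phi)\ge h_n+\beta c_n$ for every $n$, that is,
$P_{\rm top}(\beta\phi)\ge F$.

For the reverse inequality, assign to each word in $W_{n,j}$ the weight
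$e^{j(\beta c_n-\beta\delta_j-F)}$, and let $\rho$ be the total weight of
$\bigcup_{n,j}W_{n,j}$. The set $W_{n,j}$ is empty when $n>j$. Using
Lemma~\ref{lem:count} and the inequalities $h_n+\beta c_n\le F$ and
$\beta j\delta_j\ge3\log(2j)$, we find
\[
\rho\le\sum_{j=1}^\infty\sum_{n=1}^{j}2e^{j(h_n+\beta c_n-F)}e^{-\beta j\delta_j}
\le\sum_{j=1}^\infty\frac{2j}{(2j)^3}=\frac{\pi^2}{24}<\frac12 .
\]
By \eqref{eq:sum}, $e^{\beta S_m\phi(x^w)-mF}$ is the product of the weights of
$w^1,\dots,w^k$. Different words $w$ give different lists $(w^1,\dots,w^k)$,
so
\[
e^{-mF}Z_m\le\sum_{k=1}^\infty\rho^k<1 .
\]
Thus $P_{\rm top}(\beta\phi)\le F$.
\end{proof}

It remains to choose the constants $c_n$.

\begin{proof}[Proof of the Main Theorem]
If the given sequence has only $N$ terms, set $\beta_n=\infty$ for $n>N$ and
read $1/\infty$ as $0$. Define
\[
c_1=0,\qquad c_{n+1}=c_n+\frac{h_n-h_{n+1}}{\beta_n}.
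\]
This sequence is nondecreasing and bounded by $h_1/\alpha$, so it converges.
Let $\phi$ be given by \eqref{eq:phi}. We have
\[
h_n+\beta c_n=h_1+\sum_{k<n}(h_k-h_{k+1})\Big(\frac{\beta}{\beta_k}-1\Big).
\]
The $k$-th summand is positive exactly when $\beta_k<\beta$, and these indices
form an initial segment of $\bN$. The supremum over $n$ is therefore obtained
by adding up all the positive summands. By Theorem~\ref{thm:pressure},
\begin{equation}\label{eq:closed}
P(\beta)=h_1+\sum_{k=1}^\infty(h_k-h_{k+1})
\max\Big(\frac{\beta}{\beta_k}-1,\,0\Big)\qquad\text{for }\beta\ge\alpha/2 .
\end{equation}
The terms of this series have the summable Lipschitz constants $c_{k+1}-c_k$,
so one-sided derivatives may be taken term by term. For $\beta\ge\alpha$ the
left and right derivatives are
\[
d^-P(\beta)=\sum_{k:\,\beta_k<\beta}(c_{k+1}-c_k),\qquad
d^+P(\beta)=\sum_{k:\,\beta_k\le\beta}(c_{k+1}-c_k).
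\]
They differ if and only if $\beta$ is one of the $\beta_k$. This proves (i).

In the situation of (ii), let $\beta\ge\beta_\infty$. Then $\beta_k<\beta$ for
every $k$, so $P(\beta)=\beta c_\infty$ and
$d^-P(\beta)=d^+P(\beta)=c_\infty$. By \eqref{eq:tangent}, the equilibrium
states of $\beta\phi$ are the invariant measures with
$\int\phi\,d\mu=c_\infty$ and $h_\mu(T)=0$. This description does not involve
$\beta$.
\end{proof}

Finally we identify the states in which the system freezes. This is not needed
for the Main Theorem. For $n\in\bN\cup\{\infty\}$ let $X_n$ be the set of
points all of whose runs have type $n$. For finite $n$ this is an irreducible
subshift of finite type, so it has a unique measure of maximal entropy
\cite{Pa}. Its entropy is $h_n$ by Lemma~\ref{lem:count}, since every word of
$W_{n,j}$ occurs in $X_n$, and every word of length $j$ occurring in $X_n$
extends to a word of $W_{n,j'}$ with $j\le j'\le j+4n$.

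\begin{corollary}\label{cor:freeze}
Let $\phi$ be the potential constructed above.
\begin{itemize}
\item[(a)] In the situation of {\rm(ii)}, the equilibrium states of $\beta\phi$
for $\beta\ge\beta_\infty$ are the convex combinations of the point masses at
the $d$ fixed points of $T$.
\item[(b)] If the sequence is $\beta_1<\dots<\beta_N$, then for $\beta>\beta_N$
the only equilibrium state of $\beta\phi$ is the measure of maximal entropy of
$X_{N+1}$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\phi\le c_\infty$, with equality exactly where $\ell=\infty$ and
$c_{t_0}=c_\infty$. If $\mu$ is invariant and $\int\phi\,d\mu=c_\infty$, then
almost every point has only infinite clusters, and hence at most one boundary
between clusters. By Poincar\'e recurrence it has none. So
$\int\phi\,d\mu=c_\infty$ if and only if $\mu$ is carried by the union of those
$X_n$, $n\le\infty$, for which $c_n=c_\infty$. Recurrence shows in the same way
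that an invariant measure on $X_\infty$ is carried by the fixed points.

In case (a) only $n=\infty$ has $c_n=c_\infty$, and the claim follows from the
proof of (ii). In case (b) we have $c_n=c_\infty$ exactly for $n>N$, and
\eqref{eq:closed} gives $P(\beta)=h_{N+1}+\beta c_\infty$ for $\beta>\beta_N$.
By \eqref{eq:tangent}, the equilibrium states are the invariant measures on
$\bigcup_{N<n\le\infty}X_n$ with entropy $h_{N+1}$. Entropy is affine, and
$h_n\le h_{N+2}<h_{N+1}$ for $n>N+1$. Such a measure is therefore carried by
$X_{N+1}$, where it is the measure of maximal entropy.
\end{proof}

\end{document}
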